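\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\MM{\mathcal{M}}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Generic regularity for tumor growth]{Sharp generic regularity in a Hele-Shaw problem for tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hele-Shaw problem that arises as the stiff limit of a porous medium model of tumor growth. We extend the local regularity theory for its free boundary from dimensions $N\le3$ to every dimension, and we determine how often singularities can occur. Where the initial density has $s\in(0,2]$ derivatives and has not grown to saturation, the singular set is empty at almost every time if $s\ge N-2$, and has zero $(N-2-s)$-dimensional measure at almost every time otherwise. In particular, for $N\le4$ a tumor that starts from a smooth patch has a regular boundary at almost every time.

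The exponents are optimal. For every $s<N-2$ there are data for which all the times in an interval are singular.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the free boundary in the model
\begin{equation}\label{eq:main}
\pa_tn=\Delta p+nG(p),\qquad 0\le n\le1,\quad p\ge0,\quad p(1-n)=0,
\end{equation}
posed in $\RR^N\times(0,\infty)$ with $N\ge2$. Here $n$ is the density of tumor cells and $p$ is the pressure. The growth rate and the initial density satisfy
\[
G\in C^1([0,\infty)),\quad G'<0,\quad G(p_M)=0\ \text{ for some }p_M>0,\qquad n^0\in BV(\RR^N),\quad 0\le n^0\le1 .
\]
Perthame, Quir\'os and V\'azquez \cite{PQV} constructed solutions by letting $\gamma\to\infty$ in the porous medium model with pressure law $p=n^\gamma$. We only consider these \emph{stiff limit solutions}.

\medskip

\noindent\textit{Some notations. } We set $g=G(0)$ and write $w(t)$ for $w(\cdot,t)$. For $s=j+\alpha$ with $j\ge0$ an integer and $0<\alpha\le1$, we put $\CC^s=C^{j,\alpha}$. Thus $\CC^1=C^{0,1}$ and $\CC^2=C^{1,1}$. Hausdorff measure and dimension are denoted by $\HH^d$ and $\dim$.

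\medskip

Mellet, Perthame and Quir\'os \cite{MPQ} showed that the function
\[
w(x,t)=\int_0^t\e^{-g\tau}p(x,\tau)\,d\tau
\]
solves, for each $t>0$, the obstacle problem
\begin{equation}\label{eq:obstacle}
\min\{w,\,F-\Delta w\}=0,\qquad F=\e^{-gt}-n^0+\MM,\qquad \MM=\int_0^t\e^{-g\tau}\big(g-G(p(\tau))\big)\,d\tau .
\end{equation}
From this they derived a local regularity theorem for the boundary of the tumor $\Omega(t)=\{w(t)>0\}$ when $N\le3$, and they left the case $N>3$ open. The restriction comes from the memory term $\MM$. Our first result removes it.

Let $U$ be an open set in which $n^0$ is locally of class $\CC^s$ for some $s>0$. For instance, $U$ can be the complement of $\supp n^0$. The nondegenerate part of the free boundary is
\[
\Gamma(t)=\{x\in\pa\Omega(t)\cap U:\ \e^{gt}n^0(x)<1\}.
\]

\begin{theorem}[Local regularity in every dimension]\label{thm:local}
Let $N\ge2$.

{\rm(i)} We have $0\le\MM\le Cw$ and $|\na\MM(t)|\le C(1+t)$ in $\RR^N$, with $C=C(N,G)$.

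{\rm(ii)} At every $x\in\Gamma(t)$, the functions $z\mapsto r^{-2}w(x+rz,t)$ have a limit as $r\to0$. Either the limit is $\frac12F(x,t)(z\cdot\xi)_+^2$ for some unit vector $\xi$, and then $\pa\Omega(t)$ is a $C^{1,\alpha}$ hypersurface near $x$ for some $\alpha>0$; or it is a quadratic form $\Pi\ge0$ with $\Delta\Pi=F(x,t)$.
\end{theorem}

\noindent\emph{Remark. } The proof of \cite[Theorem 1.2]{MPQ} uses $N\le3$ only to obtain $F(t)\in W^{1,q}$ for some $q>N$. By (i), its conclusions (finite $\HH^{N-1}$ measure and the minimal diameter criterion) hold for every $N$ wherever $n^0$ is Lipschitz.

\medskip

Points of the first kind are called \emph{regular}. Those of the second kind are \emph{singular}, and they form the set $\Sigma(t)$. Singular points appear when two fronts collide or a hole closes, and $\Sigma(t)$ can have dimension $N-1$. Our main result, proved in Sections~\ref{sect:expansion}--\ref{sect:size}, shows that they are rare in time.

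\begin{theorem}[Generic regularity]\label{thm:generic}
Let $n^0\in\CC^s_{\rm loc}(U)$ with $0<s\le2$.

{\rm(i)} If $N\le2+s$, the set $\{t>0:\Sigma(t)\ne\emptyset\}$ has zero $\HH^{\frac{N-1}{1+s}}$ measure. In particular, $\Sigma(t)=\emptyset$ for almost every $t$.

{\rm(ii)} If $N>2+s$, then $\HH^{N-2-s}(\Sigma(t))=0$ for almost every $t$.
\end{theorem}

The growth rate $G$ is only required to be $C^1$. For the following data the result covers the whole free boundary, with no nondegeneracy condition.

\begin{corollary}\label{cor:global}
Let $N\le4$. Assume that $n^0$ is the indicator function of a bounded open set with $C^{1,1}$ boundary, or that $n^0\in C^N_c(\RR^N)$. Then $\pa\Omega(t)$ is compact and has only regular points for all $t$ outside a closed subset of $(0,\infty)$ of measure zero. In the first case this subset has zero $\HH^{(N-1)/3}$ measure.
\end{corollary}

In Section~\ref{sect:examples} we show that neither exponent in Theorem~\ref{thm:generic} can be lowered.

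\begin{theorem}[Optimality]\label{thm:sharp}
Let $G(p)=1-p$, $N\ge2$, $s>0$ and $\eps>0$. There is a compactly supported initial density $n^0\in\CC^s(\RR^N)\cap BV(\RR^N)$ such that, with $U=\RR^N$:

{\rm(i)} if $N\le2+s$, the set $\{t>0:\Sigma(t)\ne\emptyset\}$ has dimension at least $\frac{N-1}{1+s}-\eps$;

{\rm(ii)} if $N>2+s$, then $\Sigma(t)\neq\emptyset$ and $\dim\Sigma(t)\ge N-2-s-\eps$ for \emph{every} $t$ in an interval of positive length.
\end{theorem}

The threshold for regularity at almost every time is therefore exactly $n^0\in C^{0,1}$ in dimension three and $n^0\in C^{1,1}$ in dimension four. For $N\ge5$ this regularity fails for $C^{1,1}$ data. We do not treat $s>2$ in Theorem~\ref{thm:generic}. For $N\ge5$ and smooth or patch data we thus obtain $\HH^{N-4}(\Sigma(t))=0$ for almost every $t$, but we do not prove that $\Sigma(t)$ is empty.

\medskip

The closest results for tumor growth concern the model with nutrients and patch data. Collins, Jacobs and Kim \cite{CJK} proved that the hitting time is H\"older continuous. Collins, Kim and Munoz \cite{CKM} proved that it is Lipschitz, described the closing of holes, and obtained $\HH^{N-2}(\Sigma(t))=0$ for almost every $t$. That bound excludes singular points only in the plane. Our argument also applies to their model and excludes them for $N=3$; see the remark at the end of Section~\ref{sect:memory}.

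For the classical obstacle problem $\Delta u=\chi_{\{u>0\}}$, generic regularity is Schaeffer's conjecture. It was proved by Monneau \cite{Mo} for $N=2$ and by Figalli, Ros-Oton and Serra \cite{FRS} for $N\le4$. The recent preprints of S.~Kim \cite{Kim} and Hu \cite{Hu} treat $N=5$ and $N=6$. See also \cite{FZ} for expansions of arbitrary order with a smooth right-hand side, and \cite{FR} for the thin obstacle problem. The results for the classical problem do not apply to \eqref{eq:obstacle}, whose right-hand side is not smooth and depends on the past of the solution. The proof in \cite{FRS} uses an expansion of order $5-\eps$, whereas here the expansion stops at order $2+s\le4$.

We follow the plan of \cite{FRS}: expand the solution at a singular point, deduce how fast the contact set disappears, and bound the dimension of the set where the expansion stops early. The second blow-up comes from Figalli and Serra \cite{FS}, the monotone quantities from Weiss \cite{W} and Monneau \cite{Mo}, the treatment of cubic points from \cite[Section 5]{FRS}, and the frequency gap from Franceschini and Savin \cite{FSa}. We prove all of these in the form we need. The main new step is Lemma~\ref{lem:improve}: at each scale, either the singular set is porous or the expansion improves. It allows us to reach the critical exponent, in the spirit of the endpoint Sard theorems of Bates \cite{Ba} and Norton \cite{No}. Theorem~\ref{thm:sharp} is a free boundary analogue of Whitney's example \cite{Wh}.

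\section{The memory term and the obstacle problem}\label{sect:memory}

We use the following facts from \cite[Section 2 and Theorem 4.1]{MPQ}, where $\Omega(t)$ is denoted by $\widetilde\Omega(t)$. The pressure satisfies $0\le p\le p_M$ and is nondecreasing in $t$. In $\Omega(t)$ it is positive and solves $-\Delta p(t)=G(p(t))$. The density equals $1$ a.e.\ in $\Omega(t)$ and $\e^{gt}n^0$ a.e.\ outside, so it is also nondecreasing in $t$. The function $w$ is continuous, and $w(t)\in W^{2,q}(\RR^N)$ for all $q\in(1,\infty)$. It solves \eqref{eq:obstacle}, and $\Delta w=F\chi_{\{w>0\}}$.

We also use the classical theory of the obstacle problem \cite{C,B,W,Mo,FGS}.

\begin{proposition}\label{prop:classical}
Let $u\ge0$ solve $\Delta u=f\chi_{\{u>0\}}$, with $f\in C^{0,\alpha}$ and $f\ge c_0>0$. Then $u\in C^{1,1}_{\rm loc}$, and $\sup_{B_r(x)}u\ge c_0r^2/(2N)$ for $x\in\overline{\{u>0\}}$. The alternative of Theorem~\ref{thm:local}{\rm(ii)} holds at each $x\in\pa\{u>0\}$. Moreover, if
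\[
\Phi(r)=r^{-N-2}\int_{B_r(x)}(|\na u|^2+2fu)-2r^{-N-3}\int_{\pa B_r(x)}u^2,
\]
then $\Phi(r)+Cr^\alpha$ is nondecreasing, with $C$ locally uniform and controlled by $c_0$, $\|f\|_{C^{0,\alpha}}$ and $\|u\|_\infty$. The limit $\Phi(0^+)$ equals $c_Nf(x)^2$ at regular points and $2c_Nf(x)^2$ at singular points, where $c_N>0$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:local}}
The inequality $0\le g-G(p)\le Cp$ gives $0\le\MM\le Cw$. Let a subscript $\delta$ denote mollification in space. Then $\Delta p_\delta=\pa_tn_\delta-(nG(p))_\delta$, and $n_\delta(y,\cdot)$ is nondecreasing with values in $[0,1]$. Hence
\[
\int_0^t|\Delta p_\delta(y,\tau)|\,d\tau\le1+gt\qquad\text{for every }y .
\]
We integrate in time the interior estimate
\[
|\na p_\delta(x,\tau)|\le Cp_M+C\int_{B_1(x)}\frac{|\Delta p_\delta(y,\tau)|}{|x-y|^{N-1}}\,dy,
\]
and obtain $\int_0^t|\na p_\delta(x,\tau)|\,d\tau\le C(1+t)$ for every $x$. The functions $\int_0^t\e^{-g\tau}(g-G(p_\delta))\,d\tau$ are therefore Lipschitz with constant $C(1+t)$. They converge to $\MM(t)$ in $L^1_{\rm loc}$, which proves (i). Near $\Gamma(t)$ the function $F(t)$ is now positive and H\"older continuous, so (ii) follows from Proposition~\ref{prop:classical}. \qed

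\medskip

For fixed $r$, the energy $\Phi(r)$ is continuous in $(x,t)$. Proposition~\ref{prop:classical} then shows that the set $\{(x,t):x\in\Sigma(t)\}$ is relatively closed in
\[
\mathcal D=\{(x,t)\in U\times(0,\infty):\ \e^{gt}n^0(x)<1\}.
\]

\subsection{Structure conditions}
Let $B$ be a ball, $I$ a bounded interval and $0<s\le2$. The proof of Theorem~\ref{thm:generic} only uses the following properties of $w$ and $F$ in $B\times I$.

\begin{itemize}
\item[(H1)] $0\le w(t)\in C^{1,1}(B)$ and $\Delta w=F\chi_{\{w>0\}}$, where $F(t)$ is H\"older continuous and $0<c_0\le F\le C_0$.
\item[(H2)] $0\le F(t)-F(t')\le C_0(t'-t)$ for $t<t'$. Whenever $w(x,t)=0$, there is an affine function $\ell$ with $|\na\ell|\le C_0$ and $|F(y,t)-\ell(y)|\le C_0|y-x|^s$ for $y\in B$.
\item[(H3)] For $t<t'$ we have $w(t')-w(t)\ge(t'-t)\psi_t$, where $\psi_t$ is continuous, positive and superharmonic in $\{w(t)>0\}$, and zero elsewhere.
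\end{itemize}

\begin{theorem}\label{thm:abstract}
Under {\rm(H1)--(H3)}, statements {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:generic} hold for the sets of singular points of $w(t)$ in $B$, $t\in I$.
\end{theorem}

These conditions hold in every cylinder $B\times I\Subset\mathcal D$. Indeed, (H1) follows from Theorem~\ref{thm:local}, and $F(t)-F(t')=\int_t^{t'}\e^{-g\tau}G(p)\,d\tau$. If $w(x,t)=0$, then
\[
0\le\MM(y,t)\le Cw(y,t)\le C|y-x|^2 ,
\]
so we can take for $\ell$ the Taylor polynomial of $\e^{-gt}-n^0$ at $x$, of degree $0$ if $s\le1$ and $1$ otherwise. Finally, (H3) holds with $\psi_t=\e^{-g\sup I}p(t)\chi_{\Omega(t)}$. Countably many such cylinders cover $\mathcal D$, so Theorem~\ref{thm:abstract} implies Theorem~\ref{thm:generic}.

\medskip

\noindent\emph{Remark. } Consider the Hele-Shaw flow with a source $c(x,t)$, under the hypotheses of \cite[Theorem 1.1]{CKM}. These cover the tumor model with nutrients for $N\le3$, with the data of \cite[Theorem 1.7]{CKM}. The source is Lipschitz in space and lies between two positive constants, and the hitting time $T$ is locally Lipschitz. Near the free boundary, $w=\int_0^tp$ solves $\Delta w=F\chi_{\{w>0\}}$ with $F=1-\int_{\min\{T(x),t\}}^tc\,d\tau$. Thus (H1) and (H2) hold locally with $s=1$. In $\{w(t)>0\}$ we have $-\Delta(w(t')-w(t))\ge(t'-t)\inf c$, so (H3) holds with a multiple of the torsion function of $\{w(t)>0\}\cap B$. By Theorem~\ref{thm:abstract}, for $N\le 3$ that flow has no singular points at almost every time.

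\section{The expansion of $w$ at a singular point}\label{sect:expansion}

In Sections~\ref{sect:expansion}--\ref{sect:size} we assume (H1)--(H3) and set $k=2+s$. For a singular point $X=(x,t)$, let $\Pi_X$ be its blow-up and $L_X=\{\Pi_X=0\}$. As in \cite{CKM}, we call $X$ a \emph{collision point} if $L_X$ is a hyperplane.

In this section $X$ is fixed and $x=0$. We write $u=w(t)$, $f=F(t)$, $\Lambda=\{u=0\}$, $\Pi=\Pi_X$ and $L=L_X$. At a collision point we take $L=\{x_N=0\}$ and $x=(x',x_N)$. The words even and odd refer to the reflection across $L$.

\subsection{Profiles}
We compare $u$ with two kinds of \emph{profiles} $P\ge0$. Each kind has an accuracy $\kappa$, meaning that $|f-\Delta P|\le C|x|^{\kappa-2}$.

(a) $P$ is any nonnegative quadratic form with $\Delta P=f(0)$. Here $\kappa=\min\{k,3\}$.

(b) At a collision point, let $\gamma(x')$ be a polynomial with terms of degrees $2$ and $3$ only, and let $\|\gamma\|$ be the sum of the norms of its two homogeneous parts. Then $P=P_\gamma$ is the analytic solution of
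\[
\Delta P=\ell,\qquad P=|\na P|=0\quad\text{on }M=\{x_N=\gamma(x')\},
\]
with $\ell$ as in (H2). Here $\kappa=k$.

The scaling $u\mapsto r^{-2}u(r\,\cdot)$ replaces $\gamma$ by $\gamma^r=\gamma(r\,\cdot)/r$ and $\ell$ by $\ell(r\,\cdot)$. Apply the Cauchy--Kovalevskaya theorem in the variables $(x',x_N-\gamma(x'))$, with the coefficients of $\gamma$ as additional variables, and then rescale. This gives $\delta_0>0$ such that, if $\|\gamma\|+|\na\ell|\le\delta_0$, then $P_\gamma$ is defined in $B_2$ and depends smoothly on $(\gamma,\ell)$. For $\gamma=0$ and $\na\ell=0$ it equals $\Pi$. Hence $P_\gamma$ is the product of $(x_N-\gamma)^2$ and a smooth positive function. With $d=|x_N-\gamma(x')|$, this gives
\begin{equation}\label{eq:profile}
P_\gamma\ge cd^2,\qquad|x\cdot\na P_\gamma-2P_\gamma|\le Cd|x|^2 .
\end{equation}
Let $h[\tilde\gamma]$ be the odd harmonic polynomial with $\pa_Nh[\tilde\gamma]=-f(0)\tilde\gamma$ on $L$. Differentiating the Cauchy problem with respect to $\gamma$, we find
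\begin{equation}\label{eq:vary}
P_{\gamma+\eta\tilde\gamma}=P_\gamma+\eta\big(h[\tilde\gamma]+O(\|\gamma\|+|\na\ell|+\eta)\big)\quad\text{in }B_2 .
\end{equation}
By scaling, $P_\gamma=\Pi+O(|x|^3)$, and $P_{\gamma+\tilde\gamma}=P_\gamma+h[\tilde\gamma]+O(|x|^4)$ if $\tilde\gamma$ is quadratic.

\subsection{Monotonicity formulas}
Let $P$ be a profile and $v=u-P$. After scaling we may assume that $|f-\Delta P|\le\eps|x|^{\kappa-2}$ in $B_1$ for some $\eps>0$, and in case (b) that $\|\gamma\|+|\na\ell|\le\delta_0$. We set
\begin{gather*}
H(r)=r^{1-N}\int_{\pa B_r}v^2,\qquad D(r)=r^{2-N}\int_{B_r}|\na v|^2,\qquad W_\lambda(r)=r^{-2\lambda}\big(D(r)-\lambda H(r)\big),\\
\mu(r)=\sup_{B_r}|v|+\eps r^\kappa,\qquad\omega(r)=\eps r^\kappa\mu(2r)+r\mu(2r)^2 .
\end{gather*}

\begin{lemma}\label{lem:weiss}
The functions $v_+$ and $v_-$ have Laplacian at least $-\eps|x|^{\kappa-2}$. For $r\le1/2$,
\begin{equation}\label{eq:basic}
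\mu(r)\le C\big(H(2r)^{1/2}+\eps r^\kappa\big),\quad D(r)\le C\mu(2r)^2,\quad|\Lambda\cap B_r|\le Cr^{N-2}\mu(2r).
\end{equation}
In case {\rm(b)} we also have
\begin{equation}\label{eq:thin}
v\ge-C\mu(2r)\,d/r\quad\text{in }B_r,\qquad d\le C\mu(2r)/r\quad\text{in }\Lambda\cap B_r .
\end{equation}
In both cases, for $2\le\lambda\le5$,
\begin{align}
W_\lambda'(r)&\ge2r^{-2\lambda-N}\int_{\pa B_r}(x\cdot\na v-\lambda v)^2-Cr^{-2\lambda-1}\omega(r),\label{eq:weiss}\\
(r^{-2\lambda}H)'&\ge2W_\lambda(r)/r-Cr^{-2\lambda-1}\omega(r).\label{eq:monneau}
\end{align}
The constants depend only on $N$, $c_0$ and $C_0$.
\end{lemma}

\begin{proof}
We have $\Delta v=(f-\Delta P)-f\chi_\Lambda$, and $v=-P\le0$ on $\Lambda$. This gives the claim about $v_\pm$, and also $v\Delta v\ge-\eps|x|^{\kappa-2}|v|$. The three bounds in \eqref{eq:basic} follow, in turn, from the Poisson formula, from Caccioppoli's inequality, and by testing the equation with a cutoff function.

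In case (b), $v_-$ vanishes on $M$, which has bounded curvature. A barrier on each side of $M$ gives the first bound in \eqref{eq:thin}. The second follows because $v_-=P\ge cd^2$ on $\Lambda$.

The Rellich identity gives
\begin{align*}
r^{2\lambda+1}W_\lambda'&=2r^{1-N}\int_{\pa B_r}(x\cdot\na v-\lambda v)^2+2r^{2-N}\int_{B_r}(\lambda v-x\cdot\na v)\Delta v,\\
(r^{-2\lambda}H)'&=2W_\lambda/r+2r^{1-N-2\lambda}\int_{B_r}v\Delta v .
\end{align*}
The second identity yields \eqref{eq:monneau}. In the first one, the term $f-\Delta P$ contributes $O(\eps r^\kappa\mu(2r))$. On $\Lambda$ we have $u=|\na u|=0$, so
\[
-f(\lambda v-x\cdot\na v)=f(\lambda P-x\cdot\na P)\ge-f\,|x\cdot\na P-2P| .
\]
The right-hand side vanishes in case (a). In case (b) it contributes $O(r\mu(2r)^2)$, by \eqref{eq:profile}, \eqref{eq:basic} and \eqref{eq:thin}.
\end{proof}

\begin{lemma}\label{lem:decay}
If $2<\lambda<\kappa$ and $v=o(|x|^\lambda)$, then $|v|\le C\mu(1)|x|^\lambda$ in $B_1$, with $C=C(N,c_0,C_0,\kappa,\lambda)$.
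\end{lemma}

\begin{proof}
Let $K=\sup_{r\le1}r^{-\lambda}\mu(r)<\infty$ and $\sigma=\min\{1,\kappa-\lambda\}$. Then $\omega(r)\le CK^2r^{2\lambda+\sigma}$. Since $W_\lambda(0^+)=0$, \eqref{eq:weiss} gives $W_\lambda(r)\ge-CK^2r^\sigma$. By \eqref{eq:monneau},
\[
r^{-2\lambda}H(r)\le r_1^{-2\lambda}H(r_1)+CK^2r_1^\sigma\qquad\text{for }r\le r_1\le1/2 .
\]
Now \eqref{eq:basic} gives $K\le Cr_1^{-\lambda}\mu(1)+CKr_1^{\sigma/2}$, and we choose $r_1$ small.
\end{proof}

\subsection{The second blow-up}
Assume that $v=o(|x|^2)$, which holds for $P=\Pi$ and for $P=P_\gamma$. The \emph{order} of $v$ is the supremum of the $\lambda$ such that $v=O(|x|^\lambda)$. We set $v_r=v(r\,\cdot)/H(r)^{1/2}$, and call its limits along sequences $r\to0$ \emph{second blow-ups}. In the rest of this section, constants may depend on $X$.

\begin{lemma}\label{lem:blowup}
Suppose that $v$ has order $\lambda<\kappa$. Then $v=O(|x|^\lambda)$, and $H(r)\ge r^{2\lambda'}$ for every $\lambda'>\lambda$ and all small $r$. For each $R\ge1$, as $r\to0$, the functions $v_r$ remain bounded in $H^1(B_R)$, and $\limsup\sup_{B_R}|v_r|\le C_NR^\lambda$.

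Every second blow-up $q$ is $\lambda$-homogeneous, superharmonic in $\RR^N$ and harmonic outside $L$, and $\|q\|_{L^2(\pa B_1)}=1$. In case {\rm(b)} its trace on $L$ is nonnegative.
\end{lemma}

\begin{proof}
Choose $\sigma\in(0,1)$ with $\omega(r)\le Cr^{2\lambda+4\sigma}$. For $2\le\lambda'\le\lambda+\sigma$, the errors in \eqref{eq:weiss} and \eqref{eq:monneau} are then at most $Cr^{2\sigma-1}$, uniformly in $\lambda'$. If $\lambda'<\lambda$ or $\lambda'=2$, then $W_{\lambda'}(0^+)=0$, so $W_{\lambda'}(r)\ge-Cr^{2\sigma}$. By continuity this also holds for $\lambda'=\lambda$. Then \eqref{eq:monneau} and \eqref{eq:basic} give $v=O(|x|^\lambda)$.

If we had $W_{\lambda'}(0^+)\ge0$ for some $\lambda'\in(\lambda,\lambda+\sigma]$, the same argument would give $v=O(|x|^{\lambda'})$, which is false. Hence, for these $\lambda'$ and small $r$,
\[
D(r)\le\lambda'H(r)-c_{\lambda'}r^{2\lambda'} .
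\]
This proves the lower bound for $H$, and shows that $\limsup D/H\le\lambda$.

Integrate \eqref{eq:weiss} over $(\vartheta r,r)$, with $0<\vartheta<1$, and multiply by $r^{2\lambda}/H(r)$. We obtain
\[
c_\vartheta\int_{B_1\setminus B_\vartheta}(x\cdot\na v_r-\lambda v_r)^2\le\frac{D(r)}{H(r)}-\lambda+\frac{Cr^{2\lambda+2\sigma}}{H(r)}\le o(1).
\]
Thus every weak limit of $v_r$ in $H^1(B_1)$ is $\lambda$-homogeneous. Traces on spheres converge strongly, so $H(\vartheta r)/H(r)\to\vartheta^{2\lambda}$. Together with \eqref{eq:basic}, this gives the bounds and the homogeneity in every $B_R$.

Finally, $r^\kappa=o(H(r)^{1/2})$, and the sets $\Lambda/r$ concentrate near $L$ because $u=\Pi+o(|x|^2)$. So $q$ is superharmonic, and outside $L$ it is harmonic and the convergence is locally uniform. The sign of the trace follows from \eqref{eq:thin}.
\end{proof}

For a quadratic form $Q$ on $\RR^{N-1}$, let
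\[
h_Q=-|x_N|\big(Q(x')-\tfrac16x_N^2\Delta Q\big).
\]
Let $\mathcal V$ be the space spanned by these functions and by the odd harmonic homogeneous cubic polynomials. We give it the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\pa B_1)$.

\begin{lemma}\label{lem:gap}
In case {\rm(b)}, let $q$ be as in Lemma~\ref{lem:blowup}. Then $\lambda\notin(2,3)$. If $\lambda=2$, $q$ is harmonic. If $\lambda=3$, then $q\in\mathcal V$. If $\lambda$ is not an integer, $q$ is even.
\end{lemma}

\begin{proof}
The measure $\Delta q$ is supported in $L$. So the odd part of $q$ is harmonic in $\RR^N$, and it vanishes unless $\lambda$ is an integer.

Let $\bar q$ be the average of the even part under the orthogonal group of $L$. An axially symmetric harmonic function is determined by its values on the axis. Hence, for some $a\in\RR$,
\[
\bar q=a\int_{S^{N-2}}\mathrm{Re}\,(x_N+i\,x'\cdot\xi)^\lambda\,d\xi\qquad\text{for }x_N>0 .
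\]
On $L\setminus\{0\}$, $\bar q$ is a positive multiple of $a\cos(\lambda\pi/2)$, and $\pa_N\bar q(x',0^+)$ is a positive multiple of $a\sin(\lambda\pi/2)$. The first quantity is nonnegative, and it vanishes only if the trace of $q$ does. The second is nonpositive, and it vanishes only if $\Delta q=0$.

For $2<\lambda<3$ both trigonometric factors are negative, so $a=0$. Then $q$ is harmonic with a noninteger degree, which is impossible. For $\lambda=2$ we get $\Delta q=0$. For $\lambda=3$ the trace vanishes, and Schwarz reflection gives $q\in\mathcal V$.
\end{proof}

\begin{lemma}\label{lem:cubic}
In case {\rm(b)}, suppose that $v$ has order $3<k$. Then $r^{-3}v(r\,\cdot)$ converges to a nonzero element of $\mathcal V$.
\end{lemma}

\begin{proof}
For $h\in\mathcal V$ with even part $h_Q$, set
\[
\tilde h(x)=h(x',x_N-\gamma(x')),\qquad J_h(r)=r^{-N-5}\int_{\pa B_r}v\tilde h .
\]
We have $|\tilde h|\le Cd|x|^2$ and $|\tilde h-h|+|x\cdot\na\tilde h-3\tilde h|\le C|x|^4$. The distribution $\Delta\tilde h$ is the sum of a function that is $O(|x|^2)$ and of the measure $-2Q(x')(1+|\na\gamma|^2)^{1/2}\HH^{N-1}|_M$. Green's formula gives
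\[
J_h'=r^{-N-5}\int_{B_r}(\tilde h\Delta v-v\Delta\tilde h)+2r^{-N-6}\int_{\pa B_r}v\,(x\cdot\na\tilde h-3\tilde h).
\]
Since $v=O(|x|^3)$, Lemma~\ref{lem:weiss} shows that $|\Lambda\cap B_r|\le Cr^{N+1}$, and that $d\le Cr^2$ on this set. Also $v=u$ on $M$. With $\sigma=k-3$ we obtain
\begin{equation}\label{eq:moment}
J_h'(r)=\nu_r(Q)+O(r^{\sigma-1}\|h\|),\qquad\nu_r(Q)=2r^{-N-5}\int_{M\cap B_r}u\,Q(x')(1+|\na\gamma|^2)^{1/2}.
\end{equation}
The functions $J_h$ are bounded, so $\bar\nu(r)=\nu_r(|x'|^2)\ge0$ is integrable near $0$. Since $|\nu_r(Q)|\le C_Q\bar\nu(r)$, every $J_h$ has a limit at $0$. All the limit points of $r^{-3}v(r\,\cdot)$ lie in $\mathcal V$, and they are determined by these limits. This proves the convergence.

Suppose that the limit is $0$. Define $a(r)\in\mathcal V$ by $\langle a(r),h\rangle=J_h(r)$. By Lemmas~\ref{lem:blowup} and~\ref{lem:gap},
\[
\big\|a(r)/\|a(r)\|-v_r\big\|\to0,\qquad\|a(r)\|\ge r^{\sigma/2}\quad\text{for small }r .
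\]
By \eqref{eq:moment}, the odd part of $a(r)$ is $O(r^\sigma)$, so all second blow-ups are even. Let $h_{Q_r}$ be the even part of $a(r)/\|a(r)\|$. We claim that, for each $\eta\in(0,1)$ and all small $r$,
\begin{equation}\label{eq:claim}
Q_r(z')\le\eta|z'|^2\qquad\text{whenever }z\in M,\ \ \eta r\le|z|\le r,\ \ u(z)>0 .
\end{equation}

If not, there are $r_j\to0$ and $z_j\in M$ with $u(z_j)>0$, $z_j/r_j\to z\in L$, $v_{r_j}\to h_Q$ and $Q(z')>0$. For small $\rho$ we have $h_Q\le-c|x_N|$ in $B_{2\rho}(z)$ and $(N+\frac12)\rho\le c$. Set
\[
\varphi_j(x)=|x-z_j/r_j|^2-\tfrac{2N+1}{f(0)}\,r_j^{-2}P(r_jx).
\]
Then $\Delta\varphi_j\to-1$, and on $\pa B_\rho(z)$ we have $\varphi_j\to\rho^2-(N+\frac12)x_N^2\ge\rho^2+h_Q$. The functions $(v_{r_j})_+$ are subharmonic up to an error $o(1)$, so they tend to $0$ uniformly in $\overline{B_\rho(z)}$. Away from $L$, $v_{r_j}\to h_Q$ uniformly. Hence $v_{r_j}<\varphi_j$ on $\pa B_\rho(z)$ for large $j$. On $\Lambda/r_j$ we have $v_{r_j}=-P(r_j\,\cdot)/H(r_j)^{1/2}\le\varphi_j$, because $H(r_j)^{1/2}=o(r_j^2)$. Outside this set, $\Delta v_{r_j}=o(1)$. The maximum principle gives $v_{r_j}\le\varphi_j$ in $B_\rho(z)$. At $z_j/r_j$ this says that $u(z_j)=0$, a contradiction that proves \eqref{eq:claim}.

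By \eqref{eq:moment} and \eqref{eq:claim},
\[
\tfrac{d}{dr}\|a(r)\|\le\nu_r(Q_r)+Cr^{\sigma-1}\le\eta\bar\nu(r)+C\eta^{N+5}\bar\nu(\eta r)+Cr^{\sigma-1}.
\]
Moreover, \eqref{eq:moment} with $Q=|x'|^2$ gives $\int_0^r\bar\nu\le C\|a(r)\|$. Integrating from $0$, we find $\|a(r)\|\le C\eta\|a(r)\|+Cr^\sigma$, with $C$ independent of $\eta$. For small $\eta$ this contradicts $\|a(r)\|\ge r^{\sigma/2}$.
\end{proof}

\begin{proposition}\label{prop:types}
{\rm(i)} If $\dim L\le N-2$, the order of $u-\Pi$ is either $2$ or at least $\min\{k,3\}$. In the first case we call $X$ \emph{anomalous}. Every second blow-up is then a harmonic quadratic form $q$ such that $L^\perp$ lies in the eigenspace of its largest eigenvalue. In particular, $q\not\equiv0$ on $L$.

{\rm(ii)} At a collision point, $u-P_\gamma$ has order at least $\min\{k,3\}$ for every $\gamma$. For a suitable $\gamma$, one of the following holds:
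\begin{itemize}
\item the order is at least $k$ (we call $X$ \emph{flat});
\item the order lies in $(3,k)$, and all second blow-ups are even (\emph{intermediate});
\item the order is $3<k$, and the second blow-up is unique and even (\emph{cubic}).
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that the order is less than $\min\{k,3\}$. Then it equals $2$, and every second blow-up is a harmonic quadratic form $q=x\cdot Ax$. In case (i) this is because $L$ is removable for bounded harmonic functions. In case (ii) it is Lemma~\ref{lem:gap}.

Let $\Pi'$ be any profile of kind (a), and apply Lemma~\ref{lem:weiss} to $u-\Pi'$ with $\lambda=2$. Since $\Pi-\Pi'$ is harmonic, $W_2(0^+)=0$. So, for some $\sigma\in(0,1)$,
\[
\|r^{-2}u(r\,\cdot)-\Pi'\|^2\ge\|\Pi-\Pi'\|^2-Cr^\sigma .
\]
Write $r^{-2}u(r\,\cdot)=\Pi+\delta_rv_r+O(r)$, where $r^{\sigma/2}\le\delta_r\to0$. Expanding the square and dividing by $\delta_r$ gives $\langle q,\Pi-\Pi'\rangle\ge0$. As $A$ has zero trace, $\langle q,\Pi'\rangle$ is a fixed positive multiple of $\mathrm{tr}(A\,D^2\Pi')$. Thus $D^2\Pi$ maximizes this quantity among the nonnegative matrices with the same trace. It follows that $L^\perp$ lies in the top eigenspace of $A$, so the trace of $A$ on $L$ is negative. This proves (i). At a collision point it contradicts $q\ge0$ on $L$, which proves the first claim in (ii).

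If the order is $3<k$, Lemma~\ref{lem:cubic} applies. By \eqref{eq:vary}, we can add a quadratic form to $\gamma$ so as to remove the odd part of $\lim r^{-3}v(r\,\cdot)$. If the new order is still $3$, the new limit is even, and it is nonzero by Lemma~\ref{lem:cubic}. If the order lies in $(3,k)$, it is not an integer, and Lemma~\ref{lem:gap} applies.
\end{proof}

\section{Singular points at different times}\label{sect:times}

From now on, profiles are centered at the point to which they belong. We often split a set into countably many pieces on which constants and radii that depend on the point are uniform.

\subsection{Disappearance of the contact set}
Let $\bar\psi_X(r)$ be the average of $\psi_t$ over $B_r(x)$, where $X=(x,t)$.

\begin{lemma}\label{lem:clean}
Let $X=(x,t)$ be a singular point.

{\rm(i)} For small $r$, $\bar\psi_X(r)\ge c_Xr$ if $X$ is a collision point. Otherwise $\bar\psi_X(r)\ge c_{X,\eta}r^\eta$ for every $\eta\in(0,1)$.

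{\rm(ii)} Let $P$ be a profile at $X$, defined in $B_{3r}(x)\subset B$, with $r\le1$. If $w(y,t')=0$ and $|y-x|\le r$, then
\[
(t'-t)\,\bar\psi_X(r)\le C(N,C_0)\Big(\sup_{B_{3r}(x)}|w(t)-P|+r^\kappa\Big).
\]
\end{lemma}

\begin{proof}
(i) Place $X$ at the origin. At a collision point, Proposition~\ref{prop:types} gives $\Lambda\subset\{|x_N|\le C|x|^{1+2\alpha}\}$ near $0$, for some $\alpha\in(0,1)$. In this case we take
\[
\Psi=x_N+\tfrac N\alpha x_N^{1+\alpha}-|x|^{1+\alpha}\qquad\text{in }\{x_N\ge0\}.
\]
At the other points $\dist(x,L)=o(|x|)$ on $\Lambda$, and we take $\Psi=\dist(x,L)^\eta-\frac\eta N|x|^\eta$. In both cases $\Psi$ is subharmonic where it is positive, and for small $r_0$ the set $\{\Psi\ge0\}\cap\overline{B_{r_0}}\setminus\{0\}$ lies in $\{u>0\}$. The maximum principle gives $\psi_t\ge c\Psi$ in $\{\Psi>0\}\cap B_{r_0}$.

(ii) We may assume $t'>t$. We have $\Delta w(t')\le F(t')\le F(t)\le\Delta P+Cr^{\kappa-2}$, and $w(y,t')-P(y)\le0$. By the mean value inequality, the average of $w(t')-P$ over $B_{2r}(y)$ is at most $Cr^\kappa$. Subtract $w(t)-P$, and use (H3) together with $B_r(x)\subset B_{2r}(y)$.
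\end{proof}

Taking $y=x$ and $r\to0$, we see that each $x$ is singular at one time at most. We identify sets of singular points with their spatial projections, and regard $t$ as a function on them.

We say that such a set $Z$ \emph{has exponent} $\beta$ if for every $X=(x,t)\in Z$ there is $C_X$ with
\[
t'-t\le C_X|y-x|^\beta\qquad\text{for all }(y,t')\in Z .
\]
After a countable splitting, this becomes $|t'-t|\le C|y-x|^\beta$. Suppose that $w(t)-P=O(|\cdot-x|^\lambda)$, with $\lambda\le\kappa$, at each point of $Z$. By Lemma~\ref{lem:clean}, $Z$ has exponent $\lambda-1$ if it consists of collision points, and every exponent $\beta<\lambda$ if it contains none.

\begin{lemma}\label{lem:graphs}
The singular points with $\dim L_X=m$ lie in countably many Lipschitz graphs of dimension $m$.
\end{lemma}

\begin{proof}
Split them into pieces of diameter less than $r_0$ on which $|w(t)-\Pi_*(\cdot-x)|\le\eta|\cdot-x|^2$ in $B_{r_0}(x)$. Here $\Pi_*\ge0$ is a fixed form with kernel of dimension $m$, and $\eta$ is small in terms of $\Pi_*$. For two points of a piece with $t\le t'$ we have $w(y,t)=0$. Hence $\Pi_*(y-x)\le\eta|y-x|^2$, and the piece is a Lipschitz graph over $\ker\Pi_*$.
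\end{proof}

\subsection{Dimension reduction}
The next lemma compares the expansions at two nearby points.

\begin{lemma}\label{lem:two}
Let $(x_j,t_j)$ and $(y_j,t_j')$ be singular points with profiles $P_j$ and $P_j'$. Consider rescalings $\varphi^{(j)}(\zeta)=\varphi(\xi_j+r_j\zeta)$ in which the two points converge to $z,z'\in\mathcal O$, where $\mathcal O$ is a ball or $\RR^N$. Let $0<\eps_j=o(r_j^2)$, and assume the following, locally in $\mathcal O$.
\begin{itemize}
\item[(1)] $r_j^2\big(|F(t_j)-\Delta P_j|+|F(t_j')-\Delta P_j'|+|t_j-t_j'|\big)^{(j)}=o(\eps_j)$ uniformly.
\item[(2)] $r_j^{-2}P_j^{(j)}\to\Pi(\cdot-z)$ and $r_j^{-2}(P_j')^{(j)}\to\Pi'(\cdot-z')$ uniformly, for some nonnegative quadratic forms $\Pi,\Pi'$, and the zero sets also converge.
\item[(3)] $\eps_j^{-1}(w(t_j)-P_j)^{(j)}$ and $\eps_j^{-1}(w(t_j')-P_j')^{(j)}$ are bounded, and converge a.e.\ to $q$ and $q'$.
\end{itemize}
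Then $\Pi=\Pi'$ and $z'-z\in L=\{\Pi=0\}$. Moreover, there is a harmonic function $\pi$ in $\mathcal O$, vanishing on $z+L$, such that $q'-q+\pi$ does not change sign.
\end{lemma}

\begin{proof}
By symmetry, and along a subsequence, we may assume $t_j\le t_j'$. Let $\pi_j=\eps_j^{-1}(P_j'-P_j)^{(j)}$. Since $w(t_j')\ge w(t_j)$, the functions $\pi_j$ are locally bounded from below. They are nonpositive at the point corresponding to $y_j$, and $\Delta\pi_j\to0$ by (1) and (H2). By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $\pi$, and $q'-q+\pi\ge0$.

Since $\eps_j=o(r_j^2)$, we get $\Pi(\cdot-z)=\Pi'(\cdot-z')$, which gives the first two claims. Finally, $\pi_j\ge0$ where $P_j^{(j)}=0$, and $\pi_j\le0$ where $(P_j')^{(j)}=0$. So $\pi=0$ on $z+L$.
\end{proof}

When $L$ is a hyperplane and $\mathcal O$ is symmetric across $z+L$, the function $\pi$ is odd. In that case the even parts of $q$ and $q'$ are ordered.

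\begin{proposition}\label{prop:reduction}
The anomalous points with $\dim L_X=m$ form a set of dimension at most $m-1$, which is empty if $m=0$. The intermediate points form a set of dimension at most $N-2$. The cubic points lie in countably many Lipschitz graphs of dimension $N-2$.
\end{proposition}

\begin{proof}
There are no anomalous points with $m=0$, since $q\not\equiv0$ on $L$. Fix $m=\dim L_X\ge1$, with $m=N-1$ for intermediate and cubic points. We may assume that the nonzero eigenvalues of $\Pi_X$ are bounded from below.

The pairs $(L_X,q)$, with $q$ a second blow-up, belong to a compact family. For $m\le N-2$ it consists of the normalized forms described in Proposition~\ref{prop:types}(i). For $m=N-1$ it consists of the normalized even functions that are harmonic outside $L$, homogeneous of a degree in $[3,4]$, and bounded by $C_N$ in $B_1$. For $\xi\in L$, set
\[
\mathcal B_q(\xi)=\int_{L\cap B_1}|\pa_\xi q|^2\,d\HH^m\quad\text{if }m\le N-2,\qquad\mathcal B_q(\xi)=\int_{B_1\cap\{\dist(\cdot,L)>1/2\}}|\pa_\xi q|^2\quad\text{if }m=N-1 .
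\]
This quadratic form depends continuously on $(L,q)$, and it is not identically zero. Indeed, for $m=N-1$, $q$ would otherwise be linear on each side of $L$. Let $V(q)$ be the orthogonal complement in $L$ of a unit vector that maximizes $\mathcal B_q$.

Take the profile $P$ at $X$ given by Proposition~\ref{prop:types}, and let $\eps_X=H(r)^{1/2}$. We say that $X$ is \emph{$j$-good at scale $r$} if the following hold.
\begin{itemize}
\item $\eps_X\le r^2/j$, and $r^2|F(t)-\Delta P|\le\eps_X/j$ in $B_{jr}(x)$.
\item $r^2(t'-t)\le\eps_X/j$ for all singular points $(y,t')$ with $|y-x|\le r$.
\item In $B_j$, the function $r^{-2}P(x+r\,\cdot)$ and its zero set are $1/j$-close to $\Pi_X$ and $L_X$.
\item $|v_r|\le C_N'(1+|\cdot|)^4$ in $B_j$, and $\|v_r-q_X\|_{L^2(B_j)}\le1/j$ for some second blow-up $q_X$.
\end{itemize}
By Lemmas~\ref{lem:blowup} and~\ref{lem:clean}, each $X$ is $j$-good at all small scales. We claim that for each $\delta>0$ there is $j$ such that, if $X$ and $Y$ are $j$-good at a scale $r\ge|x-y|$, then
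\begin{equation}\label{eq:reif}
\dist(y-x,V(q_X))\le\delta r .
\end{equation}

Otherwise, take counterexamples for $j\to\infty$. Apply Lemma~\ref{lem:two} along a subsequence, with $\xi_j=x_j$, $\mathcal O=\RR^N$ and $\eps_j=\max\{\eps_{X_j},\eps_{Y_j}\}$. We obtain $z'\in L$, two pairs $(L,q)$ and $(L,q')$ in the family, and $a,b\ge0$ with $\max\{a,b\}=1$, such that $bq'(\cdot-z')-aq+\pi$ does not change sign.

If $m\le N-2$, this function is harmonic in $\RR^N$, hence constant. On $L$, its quadratic terms give $bq'=aq$, so $a,b>0$. Its linear terms then give $\pa_{z'}q=0$ on $L$.

If $m=N-1$, the function $bq'(\cdot-z')-aq$ is harmonic and has one sign in each half-space. It is therefore $O(R)$ at $R\zeta$ as $R\to\infty$, for each $\zeta\notin L$. The degrees are at least $3$, so the leading terms cancel, that is, $bq'=aq\ne0$. The next term is $-aR^{\lambda-1}\pa_{z'}q(\zeta)$, where $\lambda$ is the degree of $q$. Hence $\pa_{z'}q=0$.

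In both cases $\mathcal B_q(z')=0$, so $z'$ is orthogonal to every maximizer of $\mathcal B_q$. This contradicts the failure of \eqref{eq:reif}, and proves the claim.

Fix $\delta$ and the corresponding $j$. Let $Z$ be the set of points that are $j$-good at all scales $r\le1/i$. By \eqref{eq:reif}, $Z\cap B_r(x)$ is covered by $C\delta^{1-m}$ balls of radius $3\delta r$ centered in $Z$, for $x\in Z$ and $r\le1/i$. Iterating gives $\dim Z\le\log(C\delta^{1-m})/\log(1/(3\delta))$. Take the union over $i$, and then let $\delta\to0$. This gives the bound $m-1$.

At a cubic point, $q_X$ does not depend on $r$. We use \eqref{eq:reif} with $r=|x-y|$, and split $Z$ into small pieces on which $V(q_X)$ is close to a fixed subspace. Each piece is a Lipschitz graph over that subspace.
\end{proof}

\section{The size of the singular set -- Proof of Theorem \ref{thm:generic}}\label{sect:size}

\subsection{A covering lemma}
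Set
\[
\theta=\min\Big\{1,\frac{N-1}{1+s}\Big\},\qquad d_*=(N-2-s)_+,\qquad\text{so that}\quad d_*+\theta(1+s)=N-1 .
\]
We call a set of singular points \emph{negligible} if it can be covered by countably many cylinders $B_{r_i}(x_i)\times I_i$ with $\sum r_i^{d_*}|I_i|^\theta$ arbitrarily small. A countable union of negligible sets is negligible.

If $d_*=0$, the times of a negligible set have zero $\HH^\theta$ measure. If $\theta=1$ and $d_*>0$, the Hausdorff content $\HH^{d_*}_\infty$ of its slice at time $t$ is at most $C\sum r_i^{d_*}\chi_{I_i}(t)$. Integrating in $t$, we see that almost every slice has zero $\HH^{d_*}$ measure. So Theorem~\ref{thm:abstract} will follow if the set of all singular points is negligible.

\begin{lemma}\label{lem:cover}
Let $Z$ have exponent $\beta$, and let $d_\beta=d_*+\theta\beta=N-1-\theta(1+s-\beta)$. Then $Z$ is negligible in each of the following cases:

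{\rm(i)} $\dim Z<d_\beta$;

{\rm(ii)} $\beta>1$, and $Z$ lies in countably many Lipschitz graphs of dimension $d\le d_\beta$.
\end{lemma}

\begin{proof}
We may assume that $|t'-t|\le C|y-x|^\beta$ on $Z$, and then (i) is immediate. In (ii) we may assume that $d=d_\beta$, and that $t$ is defined on a compact set $A\subset\RR^d$, where it satisfies the same inequality.

Consider the cubes of a grid of side $r$ that meet $A$, and divide each into $K^d$ equal subcubes. If all the subcubes meet $A$, a chain of at most $CK$ adjacent ones shows that $t$ oscillates by at most $CK^{1-\beta}r^\beta$ in the cube. Every other cube contains a subcube lying in $\{0<\dist(\cdot,A)\le r\sqrt d\}$. The measure of this set tends to $0$ with $r$, so there are $o(r^{-d})$ such cubes. The covering sum is therefore at most $CK^{\theta(1-\beta)}+o(1)$. Let $r\to0$ and then $K\to\infty$.
\end{proof}

Since $s\le2$ and $\theta\le1$, we have $d_\beta>N-3$ for $\beta>1$, $d_2\ge N-2$, and $d_\beta>N-2$ for $\beta>2$. We combine this with Lemma~\ref{lem:graphs} and Propositions~\ref{prop:types} and~\ref{prop:reduction}.
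\begin{itemize}
\item The anomalous points have dimension at most $N-3$ and exponent $3/2$.
\item The other points with $\dim L_X\le N-2$ have dimension at most $N-2$ and some exponent $\beta>2$.
\item The intermediate points split into countably many sets of dimension at most $N-2$, each with some exponent $\beta>2$.
\item The cubic points have exponent $2$ and lie in countably many Lipschitz graphs of dimension $N-2$.
\end{itemize}
By Lemma~\ref{lem:cover}, all these sets are negligible.

\subsection{Flat points}
The flat points have every exponent $\beta<1+s$, and their dimension can be $N-1=d_{1+s}$. This is not enough for Lemma~\ref{lem:cover}.

Fix $\lambda\in(2,\min\{k,3\})$. By a countable splitting, it suffices to treat a bounded set $Z$ of flat points that is a Lipschitz graph over a set $A\subset\RR^{N-1}$ and such that, for $X=(x,t)\in Z$ and $r\le r_0$,
\begin{equation}\label{eq:piece}
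B_r(x)\subset B,\qquad\sup_{B_r(x)}|w(t)-\Pi_X(\cdot-x)|\le Cr^\lambda,\qquad\bar\psi_X(r)\ge r/C .
\end{equation}
For small $r$ we define
\[
E(X,r)=\inf\Big\{\sup_{B_r(x)}|w(t)-P_\gamma|:\ \|\gamma^r\|\le\delta_0/2\Big\}.
\]
This quantity is nondecreasing in $r$, and $E(X,r)\le Cr^\lambda$.

Let $\rho$ be the inverse of a large integer. We use the nested grids of half-open cubes of $\RR^{N-1}$ with side $\rho^j$, where $j$ is called the generation. For a small cube $Q$ of side $r$ that meets $A$, let $Z_Q$ be the part of $Z$ above $Q$. Fix $A_0\ge1$ so that $Z_Q$ always has diameter at most $A_0r/20$, and set
\[
\mathcal E(Q)=1+r^{-k}\sup_{X\in Z_Q}E(X,A_0r).
\]
By monotonicity and by Lemma~\ref{lem:clean},
\begin{equation}\label{eq:osc}
\mathcal E(Q')\le\rho^{-k}\mathcal E(Q)\ \text{ for each child $Q'$ of }Q,\qquad\mathop{\rm osc}_{Z_Q}t\le C\mathcal E(Q)\,r^{1+s}.
\end{equation}
Here we only consider children that meet $A$. We say that $Q$ is \emph{$J$-full} if all its subcubes $J$ generations below meet $A$.

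\begin{lemma}\label{lem:improve}
If $\rho$ is small enough, there is an integer $J$ with the following property. If $Q$ is $J$-full, has generation at least $J$ and satisfies $\mathcal E(Q)\ge J$, then $\mathcal E(Q')\le\frac12\mathcal E(Q)$ for each child $Q'$ of $Q$.
\end{lemma}

\begin{proof}
Suppose that for each $j$ a cube $Q_j$, of side $r_j$, violates the statement with $J=j$. Put $R_j=A_0r_j$ and $\eps_j=r_j^k\mathcal E(Q_j)$. Then $R_j^k=o(\eps_j)$ and $\eps_j\le CR_j^\lambda$, and there is $X_j=(x_j,t_j)\in Z_{Q_j}$ with
\begin{equation}\label{eq:fail}
E(X_j,\rho R_j)\ge\tfrac14\rho^k\eps_j .
\end{equation}
At each $Y=(y,t')\in Z_{Q_j}$, choose a profile $P_Y$, admissible in the definition of $E(Y,R_j)$, with $|w(t')-P_Y|\le\eps_j$ in $B_{R_j}(y)$. Proposition~\ref{prop:types}(ii) allows us to apply Lemma~\ref{lem:decay}, which gives
\begin{equation}\label{eq:uniform}
|w(t')-P_Y|\le C\eps_j\big(|\cdot-y|/R_j\big)^\lambda\quad\text{in }B_{R_j}(y).
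\end{equation}
By \eqref{eq:piece}, $P_Y-\Pi_Y(\cdot-y)=o(R_j^2)$ in this ball. So the polynomials $\gamma^{R_j}$ that define the $P_Y$ tend to zero, uniformly in $Y$. By \eqref{eq:osc}, the times in $Z_{Q_j}$ differ by at most $C\eps_j/R_j$.

We rescale by $R_j$ around $x_j$ and pass to subsequences. Then $\Pi_{X_j}\to\Pi$, and the kernel $L$ of $\Pi$ is a hyperplane. The rescaled cubes converge to a closed cube $Q_\infty\ni0$. By fullness, each point of a countable dense subset of $Q_\infty$ is the projection of a limit $z$ of rescaled points $Y_j\in Z_{Q_j}$. We include $z=0$, with $Y_j=X_j$. By a diagonal argument, for each such $z$ the rescalings of $\eps_j^{-1}(w(t_j')-P_{Y_j})$ converge in $B_{9/10}$ to a function $q_z$.

Lemma~\ref{lem:two} applies to any two of these sequences. It shows that all the points $z$ lie in $L$. They are thus dense in the convex set $\mathcal A=L\cap(Q_\infty\times\RR)$, which lies in $\overline{B_{1/20}}$ and has nonempty interior in $L$. It also shows that the even parts $q_z^e$ are pairwise ordered. Each $q_z$ is superharmonic, harmonic outside $L$ and bounded by $1$. By \eqref{eq:uniform}, $|q_z|\le C|\cdot-z|^\lambda$.

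Let $\xi$ be a unit normal to $L$. The function $\varphi=|q_z^e-q_{z'}^e|$ is harmonic on each side of $L$. By the Harnack and Hopf inequalities, $\varphi(\zeta)\ge c\,(\zeta\cdot\xi)\,\varphi(\xi/2)$ for $\zeta\in B_{1/2}$ with $\zeta\cdot\xi>0$. Taking $\zeta=z+|z-z'|\xi$, we get
\[
|q_z^e(\xi/2)-q_{z'}^e(\xi/2)|\le C|z-z'|^{\lambda-1}.
\]
As $\lambda-1>1$ and $\mathcal A$ is convex, $q_z^e(\xi/2)$ does not depend on $z$. By the strong maximum principle, neither does $q_z^e$. Hence $|q_0^e|\le C|\cdot-z|^\lambda$ for all $z\in\mathcal A$. So $q_0^e$ has zero Cauchy data on an open subset of $L$, and it vanishes identically.

The function $q_0$ is now odd and superharmonic, hence harmonic. It is bounded by $1$ and vanishes to order greater than $2$ at the origin. Therefore
\[
|q_0-h[\tilde\gamma]|\le C_N|\cdot|^5\quad\text{in }B_{1/2},
\]
for a polynomial $\tilde\gamma$ with terms of degrees $2$ and $3$. Add $\eps_jR_j^{-2}\tilde\gamma$ to the polynomial $\gamma^{R_j}$ of $P_{X_j}$, after identifying $L_{X_j}$ with $L$ by a rotation that tends to the identity. The new profile is admissible for large $j$. By \eqref{eq:vary}, the new remainder, rescaled and divided by $\eps_j$, tends to $q_0-h[\tilde\gamma]$ in $L^2(B_{2\rho})$. Its absolute value is subharmonic up to an error $o(1)$, by Lemma~\ref{lem:weiss}. Thus
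\[
E(X_j,\rho R_j)\le(C_N\rho^5+o(1))\,\eps_j .
\]
Since $k\le4$, this contradicts \eqref{eq:fail} for small $\rho$.
\end{proof}

\begin{proposition}\label{prop:flat}
The set $Z$ is negligible.
\end{proposition}

\begin{proof}
Fix $\rho$ and $J$ as in Lemma~\ref{lem:improve}, and write full for $J$-full. For $X\in Z$, let $Q_j$ be the cube of generation $j$ below $X$, and let $\mathcal E_j=\mathcal E(Q_j)$. We divide $Z$ into three parts.

Let $Z_1$ be the set where $Q_j$ is full for all large $j$. There $\mathcal E_{j+1}\le\max\{\mathcal E_j/2,\rho^{-k}J\}$ for large $j$, so $\mathcal E_j$ is bounded. By Lemma~\ref{lem:clean}, $Z_1$ has exponent $1+s$. It is negligible by Lemma~\ref{lem:cover}(ii).

No point of $Z\setminus Z_1$ projects to a density point of $\overline A$. So the projection of $Z\setminus Z_1$ has Lebesgue measure zero. Let $Z_2$ be the part of $Z\setminus Z_1$ where $\mathcal E_j<J$ for infinitely many $j$. Take an open set of small measure that contains its projection. The maximal cubes with $\mathcal E(Q)<J$ inside this open set are disjoint and cover the projection. By \eqref{eq:osc}, the covering sum is at most $C\sum|Q|$. Hence $Z_2$ is negligible.

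On the remaining set $Z_3$ we have $\mathcal E_j\ge J$ for all large $j$. Let $n_j$ be the number of cubes $Q_i$, $0\le i<j$, that are not full. By Lemma~\ref{lem:improve} and \eqref{eq:osc},
\[
1\le\mathcal E_j\le C_X\,\rho^{-kn_j}\,2^{-(j-n_j)} .
\]
So $n_j\ge cj$ for all large $j$, with $c=c(\rho,k)>0$. This is a mean porosity condition, and it lowers the dimension; compare \cite{KR}. We give the short argument.

Fix a residue class modulo $J$, and let $\vartheta=1-\rho^{J(N-1)}$. For a cube $Q$ whose generation lies in this class, let $n(Q)$ count its proper ancestors that have generation in the class and are not full. The sum of $|Q|\vartheta^{-n(Q)}$ over the cubes of one generation that meet $A$ does not increase when the generation increases by $J$. If $n_j\ge cj$, one of the $J$ classes contains at least $cj/J$ of the cubes counted by $n_j$. The points with $n_j\ge cj$ therefore lie above cubes of generations between $j$ and $j+J$, of total volume at most $C\vartheta^{cj/J}$. It follows that $\dim Z_3<N-1$.

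Since $Z_3$ has every exponent $\beta<1+s$, and $d_\beta\to N-1$ as $\beta\to1+s$, Lemma~\ref{lem:cover}(i) applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:abstract}, and hence of Theorem~\ref{thm:generic}.

\subsection{Proof of Corollary \ref{cor:global}}
Outside $\supp n^0$ we have $F(t)\ge\e^{-gt}$, and $w(t)\to0$ at infinity. So $\Omega(t)$ is bounded, by the growth estimate in Proposition~\ref{prop:classical}.

Suppose that $n^0>\e^{-gt}$ in an open ball. Then $\Delta w(t)\le F(t)<Cw(t)$ in that ball, by Theorem~\ref{thm:local}(i). Since $\na w(t)=0$ on $\{w(t)=0\}$, the strong maximum principle and Hopf's lemma show that $w(t)>0$ in the closed ball.

If $n^0=\chi_{\Omega_0}$, this gives $\overline{\Omega_0}\subset\Omega(t)$ for all $t>0$, and we take $U=\RR^N\setminus\overline{\Omega_0}$. If $n^0\in C_c^N$, we take $U=\RR^N$. By Sard's theorem, $\e^{-gt}$ is then a regular value of $n^0$ for an open set of times of full measure, and at these times $\{n^0\ge\e^{-gt}\}\subset\Omega(t)$.

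In both cases $\{w(t)=0\}\times\{t\}\subset\mathcal D$ at the times considered, so $\Gamma(t)=\pa\Omega(t)$. We conclude by Theorem~\ref{thm:generic} with $s=2$, and by the fact that the singular set is closed in $\mathcal D$. \qed

\section{Intervals of singular times -- Proof of Theorem \ref{thm:sharp}}\label{sect:examples}

Let $G(p)=1-p$, so that $\MM=w$, and let $\tau=\e^{-t}$. In this section $n$ denotes a compactly supported initial density. Then $w(t)=u_\tau[n]$ is the unique solution, vanishing at infinity, of
\[
\min\{u,\ -\Delta u+u+\tau-n\}=0 .
\]
By the comparison principle, $u_\tau[n]$ depends continuously on $n$ in the uniform norm. For $\tau\le\tau'$, the difference $v=u_\tau-u_{\tau'}$ satisfies
\begin{equation}\label{eq:diff}
0\le v\le\tau'-\tau,\qquad\Delta v\ge-(\tau'-\tau).
\end{equation}
The construction rests on the following observation. Suppose that $u_\tau[n]>0$ in a ball $B$, that $\eta\in C_c^\infty(B)$, and that $u_\tau[n]+\eta\ge0$. Then
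\begin{equation}\label{eq:surgery}
u_{\tau'}[n-\Delta\eta+\eta]=u_{\tau'}[n]+\eta\qquad\text{for all }\tau'\le\tau .
\end{equation}
Indeed, $u_{\tau'}[n]\ge u_\tau[n]>0$ in $B$, so the right-hand side solves the new problem. We can thus prescribe the solution in a ball without affecting it outside that ball at later times $t$. For this reason we work backwards in time.

\subsection{A tree of balls}
Let $\rho>0$ be small. All the balls below are centered on $\{x_N=0\}$, and those of level $j$ have radius $r_j=\rho^j$. The root of the tree is $B_1(0)$. A node $B$ of level $j$ and center $x_B$ contains two kinds of balls of level $j+1$.
\begin{itemize}
\item Its \emph{children} are centered at some of the points of $x_B+4r_{j+1}\mathbb Z^{N-1}$ that lie within distance $r_j/8$ of $x_B$. At least $c_1\rho^{1-N}$ such points are available.
\item Its \emph{walls} are centered at all the points of $x_B+2r_{j+1}e_1+4r_{j+1}\mathbb Z^{N-1}$ that lie within distance $r_j/3$ of $x_B$.
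\end{itemize}
These balls are disjoint and lie in the concentric ball $\frac12B$. Children are nodes, and walls are not subdivided. The \emph{disc} of a wall $B'$ is $\frac12B'\cap\{x_N=0\}$. The purpose of the walls is to keep the pressure small.

\begin{lemma}\label{lem:walls}
Let $v\ge0$ be continuous with $\Delta v\ge-\delta$ in a node $B$ of level $j$. Assume that $v$ vanishes on the discs of the walls of $B$. Then $v\le C_1\rho\,(\sup_Bv+\delta r_j^2)$ in each child of $B$, with $C_1=C_1(N)\ge1$.
\end{lemma}

\begin{proof}
Rescale so that $B=B_1(0)$. Let $S=\sup v+\delta$, and let $z$ be the center of the child. Let $m\ge0$ be the maximum of $v-64S|\cdot-z|^2$ on $\{x_N=0\}\cap\overline{B_{1/8}(z)}$, attained at $x^*$. The maximum principle in the two halves of $B_{1/8}(z)$ gives
\[
v\le m+64S|x-z|^2+CS(|x_N|-x_N^2),
\]
and this bound is trivial in the rest of $B$. Thus $v\le v(x^*)+CS\rho$ in $B_{10N\rho}(x^*)$. The ball $B_{5N\rho}(x^*)$ contains the disc of a wall, which has capacity comparable to that of the ball. Hence
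\[
v(x^*)\le(1-c)\big(v(x^*)+CS\rho\big)+C\delta\rho^2 .
\]
So $m\le v(x^*)\le CS\rho$, and the first bound gives the result.
\end{proof}

Choose $s'>s$ and $\beta>1+s'$, with $\beta$ close to $1+s$, and with $\beta<N-1$ if $N>2+s$. Take $\rho$ so small that $2C_1\rho^{1+\beta}\le\rho^{2+s'}$. With $\delta_*>0$ small, set
\[
K=\lceil\rho^{-\beta}\rceil,\qquad\delta_j=\delta_*K^{-j},\qquad h_j=2\delta_*\rho^{(2+s')j}.
\]
Then
\begin{equation}\label{eq:budget}
\delta_j(2C_1\rho)^j\le h_j/2 .
\end{equation}

Each node $B$ of level $j$ receives an interval $I_B=[\tau_B,\tau_B+\delta_j]$, with $\tau_B=1/2$ for the root. We divide $I_B$ into $K$ equal subintervals and assign them to the children as follows.
\begin{itemize}
\item If $N>2+s$, each subinterval goes to $M=\lfloor c_1\rho^{1-N}/K\rfloor$ children.
\item If $N\le2+s$, we use $M'=\lfloor c_1\rho^{1-N}\rfloor$ children and give them distinct, nonadjacent subintervals. This is possible because $\beta>N-1$.
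\end{itemize}
For a wall $B'$ of $B$ we set $\tau_{B'}=\tau_B$.

\subsection{The initial density}
Let $P=a(\cosh x_N-1)$, so that $\Delta P-P=a$. Take smooth compactly supported cutoffs with values in $[0,1]$, such that $\zeta_0=1$ in $B_1(0)$ and $\zeta_1=1$ on $\supp\zeta_0$. Set
\[
u_*=\zeta_0(P+h_0),\qquad n_*=\tfrac12\zeta_1-\Delta u_*+u_* .
\]
We choose $a>0$ small, and $\delta_*$ much smaller, so that $|\Delta u_*-u_*|\le1/4$ and $h_0\le a/4$. Then $u_{1/2}[n_*]=u_*$. In $B_1(0)$ we have $u_*=P+h_0$ and $n_*=\frac12-a+h_0$. We regard the root as treated.

Fix a depth $J$. We treat the nodes and walls of levels $1,\dots,J$ in order of increasing $\tau_B$. Ties are broken by increasing level, and within a level the walls come first. In particular, a node comes after all its ancestors and their walls.

To treat a ball $B'$ of level $j+1$, let $n$ be the current density and $\tau=\tau_{B'}$. We replace $n$ by $n-\Delta\eta+\eta$, where
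\[
\eta=\zeta\,(P+h-u_\tau[n]).
\]
Here $\zeta$ is a standard cutoff, supported in $\frac34B'$ and equal to $1$ in $\frac12B'$. We take $h=h_{j+1}$ for a node and $h=0$ for a wall. We check below that $u_\tau[n]>0$ in $B'$. Then \eqref{eq:surgery} shows that, after this step,
\begin{equation}\label{eq:after}
u_\tau=P+h,\qquad n=\tau-a+h\qquad\text{in }\tfrac12B' .
\end{equation}

We claim that, at every stage after a node $B$ of level $j$ has been treated,
\begin{equation}\label{eq:small}
0\le u_{\tau_B}-u_\tau\le h_j/2\quad\text{in }B,\qquad\text{for all }\tau\in I_B .
\end{equation}
Indeed, the walls of the ancestors of $B$ were treated earlier, at parameters not larger than $\tau_B$. All later steps take place outside these walls. By \eqref{eq:after}, \eqref{eq:surgery} and monotonicity in $\tau$, both $u_{\tau_B}$ and $u_\tau$ vanish on their discs. Let $S_i$ be the supremum of $u_{\tau_B}-u_\tau$ over the ancestor of level $i$, and over $B$ itself for $i=j$. By \eqref{eq:diff} and Lemma~\ref{lem:walls},
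\[
S_0\le\delta_j,\qquad S_{i+1}\le C_1\rho\,(S_i+\delta_j\rho^{2i}).
\]
Hence $S_j\le\delta_j(2C_1\rho)^j$, and \eqref{eq:small} follows from \eqref{eq:budget}.

Now let $B'$ be a child or a wall of $B$ that is about to be treated, and let $\tau=\tau_{B'}$. The steps carried out since that of $B$ took place outside $B'$. So $u_{\tau_B}=P+h_j$ and $n=\tau_B-a+h_j$ in $B'$. By \eqref{eq:small},
\[
h_j/2\le u_\tau-P\le h_j\quad\text{in }B' .
\]
This gives the positivity that we needed, and justifies the construction by induction. It also shows that $|\eta|\le h_j$.

In $B'$, $(\Delta-1)(u_\tau-P)$ equals the constant $\tau-\tau_B-h_j$. Interior estimates and \eqref{eq:budget} then give $|D^i\eta|\le C_ih_jr_{j+1}^{-i}$ for all $i$. There are at most $Cr_{j+1}^{1-N}$ balls of level $j+1$, and the corresponding supports are separated by distances of order $r_{j+1}$. So the total change of $n$ at this level has norm at most $C\delta_*\rho^{s'j}$ in $L^\infty\cap W^{1,1}$, and at most $C\delta_*\rho^{(s'-s)j}$ in $\CC^s$. Here $C$ depends on $\rho$, but not on $j$, $J$ or $\delta_*$.

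The final densities $n_J$ are therefore bounded in $\CC^s\cap BV$. For small $\delta_*$, all the densities in the construction differ from $n_*$ by at most $a/4$, and only in $B_1(0)$. A subsequence of $n_J$ converges uniformly to some $n^0\in\CC^s\cap BV$ with compact support. It satisfies $0\le n^0\le1$, and $n^0<1/2$ in $B_1(0)$.

\subsection{The singular set}
Let $B$ be a node of level $j\le J$. By \eqref{eq:after} and \eqref{eq:surgery}, we have $|u_{\tau_B}[n_J]-P|\le h_j+\sum_{i\ge j}h_i$ in $\frac12B$. We combine this with \eqref{eq:small} and let $J\to\infty$. This gives
\[
|u_\tau[n^0]-P|\le Cr_j^{2+s'}\quad\text{in }\tfrac12B,\qquad\text{for all }\tau\in I_B .
\]
An infinite branch of nodes determines a point $x$, common to its balls, and a parameter $\tau\ge1/2$, common to its intervals. For its node $B$ of level $j$ we have $B_{r_j/4}(x)\subset\frac12B$. Hence
\[
u_\tau[n^0]=P+O(|\cdot-x|^{2+s'}).
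\]
Since $n^0(x)<\tau$, this means that $x\in\Sigma(t)$ for $t=-\log\tau$, with blow-up $\frac a2x_N^2$.

If $N>2+s$, every $\tau\in[\frac12,\frac12+\delta_*]$ belongs to all the intervals of a subtree in which each node has $M$ children. By the mass distribution principle, $\dim\Sigma(t)\ge\log M/\log(1/\rho)$. This bound tends to $N-1-\beta>0$ as $\rho\to0$.

If $N\le2+s$, the parameters of the branches form a Cantor set of dimension $\log M'/\log K$. This tends to $(N-1)/\beta$ as $\rho\to0$.

Since $\beta$ can be taken arbitrarily close to $1+s$, Theorem~\ref{thm:sharp} follows. \qed

\end{document}
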